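\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\He}{{\mathsf H}}
\newcommand{\TV}{{\mathsf{TV}}}
\newcommand{\Cb}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy

\title{Statistical inference with arbitrary procedures in misspecified
sub-models: the sharp dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A response depends linearly on $d$ explanatory variables, which are linear
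mixtures of independent components with smooth densities. A working model that
keeps only $p$ linear combinations of these variables is fitted to $n$
observations. This model is misspecified in general. We determine when the whole
sample is nevertheless close, in total variation and uniformly over the true
coefficients, to a sample from a correctly specified linear model, so that every
statistical procedure behaves as if the working model were true. For most mixing
matrices and any fixed non-Gaussian component density, this happens if and only
if $n(p+\log d)/d\to0$. The earlier result in this setting concerns the $F$-test
and needs $n^2/\log d\to0$. For a fixed coefficient vector, the omitted signal
may be treated as independent Gaussian noise as soon as $np^2/d^2\to0$, and this
is sharp as well. The first threshold rests on a dimension-free bound for the
dependence between orthogonal projections of a random vector with independent
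components. That bound holds for every mixing matrix, and it also covers index
models and serially correlated observations.
\end{abstract}

\section{Introduction}

Much of regression theory assumes that the errors are independent of the
regressors. In practice, relevant variables are left out of the fitted model.
The omitted part of the signal is then uncorrelated with the retained regressors,
but outside the Gaussian case it is usually not independent of them.
\citet{HL93} discovered that a large number $d$ of explanatory variables helps
here: conditional means given most low-dimensional projections are nearly linear.
\citet{L13} and \citet{SL18,SL19} extended this to conditional variances, to
projections of dimension $p=o(\log d)$, and to prediction. \citet{LS19} took the
step to inference. They consider a design that is a linear mixture of independent
components and a sample size $n$ of the order of $p$, and they prove that the
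$F$-test is asymptotically valid for most mixing matrices if $n^2/\log d\to0$.
This leaves open which other procedures are valid, how large $d$ really has to
be, which mixing matrices are the good ones, and what happens under serial
correlation.

We answer these questions for smooth component densities by comparing the law of
the entire sample with its law in a correctly specified model. For every mixing
matrix, the squared total variation distance is at most a constant times
$nh^\ast$, where $h^\ast$ is the largest squared multiple correlation between a
latent component and the retained regressors. There is a matching lower bound.
For most mixing matrices, the resulting necessary and sufficient condition is
$$
n(p+\log d)/d\quad\longrightarrow\quad0;
$$
see Theorem~\ref{t1}. If $p$ is of the order of $n$, this reads $n^2/d\to0$.
So $\log d$ is replaced by $d$, and the $F$-test is replaced by all tests,
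confidence sets and selection rules at once. If the true coefficient vector is
held fixed, the weaker condition $np^2/d^2\to0$ suffices, and with Gaussian noise
the whole of classical normal theory applies; see Theorem~\ref{t2}. Our
smoothness assumptions are stronger than those of \citet{LS19}. Some
strengthening is unavoidable, as Remark~\ref{r:smooth} explains.

The $F$-test in correctly specified models of growing dimension is analyzed by
\citet{S16}, and its robustness by \citet{X26}. Under general misspecification,
\citet{CKR23} obtain inference for linear contrasts by a bias correction when $p$
is of smaller order than $n^{2/3}$, up to logarithms. These results concern
particular statistics. Information-theoretic bounds for projections include those
of \citet{R17}, for general distributions and $p$ at most of logarithmic order,
and of \citet{BG18}, who bound the relative entropy between a projection of a
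product measure and a Gaussian. Gaussian approximation cannot give a result that
is uniform in the true coefficients, because the error of the working model may
be dominated by one non-Gaussian component.

Our main technical tool, Theorem~\ref{t3}, therefore bounds the dependence
between two projections directly. Its proof rotates each component into an
independent copy, in whichever of the two projections that component has the
smaller weight. The speed of this path is estimated by moving derivatives onto
the scores of the other components. The latter idea goes back to work on the
entropic central limit theorem by \citet{ABBN04} and \citet{JB04}; see also
\citet{BG18} and \citet{DK26}. We further use Stein kernels, as in \citet{LNP15}
and \citet{F21}, and a dual formula for the Hellinger distance that is familiar
from \citet{LMS18}.

Sections~\ref{s:true} and~\ref{s:sub} introduce the true model, the sub-model and
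its correctly specified counterparts. The theorems are stated in
Section~\ref{s:main}. Section~\ref{s:cons} applies them to $t$- and $F$-tests,
variable selection, index models and time series. The appendix contains the
proofs.

\section{The true model}\label{s:true}

As in \citet{LS19}, the data are generated by
\begin{equation}\label{true}
y=\vartheta+\theta'z+\epsilon,\qquad z=\mu+\Sigma^{1/2}R\tilde z.
\end{equation}
Here $\vartheta\in\R$ and $\theta,\mu\in\R^d$ are arbitrary, $\Sigma$ is positive
definite, and $R$ is an orthogonal $d\times d$ matrix, which we call the mixing
matrix. The components of $\tilde z$ are independent with mean zero and variance
one. The noise $\epsilon$ is independent of $z$, with mean zero and finite
variance $\sigma^2\geq0$. The phrase `most $R$' refers to the Haar probability
measure $\nu_d$ on the orthogonal group.

We need the components of $\tilde z$ to admit integration by parts. Write $\Cb$
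for the infinitely differentiable functions, of any number of variables, that are
bounded together with each of their derivatives. Let $\zeta$ have a density $f$
with mean zero and variance one, and let $K\geq1$. We say that $f\in\G(K)$ if
$\E\zeta^4\leq K$ and if there are functions $\rho,\chi,\eta,\tau$ of $\zeta$,
each with second moment at most $K$, such that
\begin{equation}\label{ibp}
\E\phi'=\E[\rho\phi],\quad
\E\phi''=\E[\chi\phi],\quad
\E[\zeta\phi']=\E[\eta\phi],\quad
\E[\zeta\phi]=\E[\tau\phi']
\end{equation}
for all $\phi\in\Cb$, where $\phi$ and its derivatives are evaluated at $\zeta$.
We say that $f\in\G^+(K)$ if, in addition, $\E\zeta^6\leq K$ and there is a
function $\omega$ with second moment at most $K$ such that
\begin{equation}\label{ibp2}
\E[(\tau-1)\phi]=\E[\omega\phi']\qquad\text{for all }\phi\in\Cb.
\end{equation}
The choice $\phi=1$ shows that $\rho$, $\chi$ and $\eta$ have mean zero. The
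choice $\phi(t)=j\sin(t/j)$ with $j\to\infty$ shows that $\E\tau=1$.

For a smooth density that is positive on an interval, these functions are
$\rho=-f'/f$, $\chi=f''/f$, $\eta(t)=t\rho(t)-1$, and
$$
\tau(t)=\frac1{f(t)}\int_t^\infty uf(u)\,du,\qquad
\omega(t)=\frac1{f(t)}\int_t^\infty(\tau(u)-1)f(u)\,du.
$$
Thus $\E\rho^2$ is the Fisher information and $\tau$ is the Stein kernel. After
standardization and for suitable $K$, both classes contain the logistic law, the
gamma laws with shape parameter above four, and the convolution of any compactly
supported law with a Gaussian. Student's $t$ belongs to $\G(K)$ if it has more
than four degrees of freedom, and to $\G^+(K)$ if it has more than six.
Throughout, $C$ denotes a finite constant that depends only on $K$ and may change
from line to line.

\section{The sub-model and its correctly specified counterparts}\label{s:sub}

The working model uses the regressors $x=M'z$, where $M$ is a $d\times p$ matrix
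of rank $p<d$. With $\alpha+\beta'x$ denoting the best linear predictor of $y$
given $x$, it reads
\begin{equation}\label{work}
y=\alpha+\beta'x+e,\qquad\beta=(M'\Sigma M)^{-1}M'\Sigma\theta.
\end{equation}
The matrix $B=R'\Sigma^{1/2}M(M'\Sigma M)^{-1/2}$ has orthonormal columns, and
$x=M'\mu+(M'\Sigma M)^{1/2}B'\tilde z$. Write
$(I_d-BB')R'\Sigma^{1/2}\theta=s_0a$, where $s_0\geq0$ and $a$ is a unit vector
(or $a=0$ if $s_0=0$). Then
\begin{equation}\label{e}
e=s_0\,a'\tilde z+\epsilon,\qquad B'a=0,\qquad
s^2:=\Var(e)=s_0^2+\sigma^2.
\end{equation}
The variance $s_0^2$ of the omitted signal does not depend on $R$. If $s_0=0$,
the working model is correct.

Let $b_k'$ be the $k$-th row of $B$, and set
$$
h_k=\|b_k\|^2,\qquad h^\ast=\max_{k\leq d}h_k.
$$
We call $h_k$ the leverage of the $k$-th component. It equals the squared
multiple correlation of $\tilde z_k$ with $x$. The leverages sum to $p$ and do
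not depend on $\theta$.

A sample of $n$ i.i.d.\ observations of $(x,y)$ is stacked into an $n\times p$
matrix $X$ and an $n$-vector $Y$, and $\P_n$ denotes the law of $(X,Y)$. We
compare $\P_n$ with two laws in which $\alpha$, $\beta$, $s^2$ and the
distribution of $x$ are unchanged:
\begin{itemize}
\item $\P_n^\circ$ is obtained if $e$ in \eqref{work} is replaced by a copy that
is independent of $x$.
\item $\P_n^N$ is obtained if $e$ is replaced by $s_0\xi+\epsilon$, where $\xi$
is standard normal and $x$, $\xi$, $\epsilon$ are independent.
\end{itemize}
Both describe correctly specified linear models. If $\epsilon$ is Gaussian,
then $\P_n^N$ is the classical Gaussian linear model.

We write $\TV(P,Q)=\sup_A|P(A)-Q(A)|$ and
$\He^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and we use random vectors in place of
their laws where convenient. If $\TV(\P_n,\P_n^\circ)\leq\delta$, then the size
and power of any test, the coverage of any confidence set, and the risk of any
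rule under a loss with values in $[0,1]$ differ by at most $\delta$ between the
two models. This includes procedures that first select among the columns of $X$.
If $\delta\to0$ uniformly in the parameters, the two experiments are
asymptotically equivalent in the sense of Le Cam.

\section{Main results}\label{s:main}

No relation between $n$, $p$ and $d$ is assumed in this section, other than
$p<d$, unless it is stated.

\begin{theorem}\label{t1}
Let each component of $\tilde z$ have a density in $\G(K)$.
\begin{enumerate}
\item[(i)] For all $R$, $\Sigma$, $M$, $\theta$ and all noise distributions,
$$
\TV(\P_n,\P_n^\circ)^2\;\leq\;180K^3\,n\sum_{k=1}^da_k^2h_k
\;\leq\;180K^3\,nh^\ast.
$$
\item[(ii)] If all components have the same non-Gaussian density $f$, then there
is a constant $c=c(f)>0$ such that, for all $R$, $\Sigma$, $M$ and all noise
distributions,
$$
\sup_{\theta:\,\beta=0}\TV(\P_n,\P_n^\circ)\;\geq\;
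1-\exp\Big(-c\,n\max_{k\leq d}h_k(1-h_k)\Big).
$$
\item[(iii)] Let ${\mathbb U}={\mathbb U}(M,\Sigma)$ be the set of all $R$ for
which
$$
\frac{p+\log d}{8d}\;\leq\;\max_{k\leq d}h_k(1-h_k)
\qquad\text{and}\qquad h^\ast\;\leq\;16\,\frac{p+\log d}{d}.
$$
Then $\nu_d({\mathbb U})\to1$ as $d\to\infty$, uniformly in $\Sigma$, $M$ and
$p\leq d/2$.
\end{enumerate}
In particular, for $f$ as in (ii) and along any sequence with $R\in{\mathbb U}$,
$$
\sup_{\theta\in\R^d}\TV(\P_n,\P_n^\circ)\to0
\qquad\text{if and only if}\qquad\frac{n(p+\log d)}{d}\to0,
$$
and the supremum tends to one if this ratio tends to infinity.
\end{theorem}

\begin{remark}
Parts (i) and (ii) do not involve $\nu_d$. For any given sequence of designs as in
(ii) with $h^\ast\leq1/2$, they show that misspecification is uniformly negligible
if and only if $nh^\ast\to0$. The lower bound does not hinge on our choice of
$\P_n^\circ$: if the law of $(e,x)$ is within Hellinger distance $\delta$ of some
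product law, then it is within $3\delta$ of the product of its own marginals. The
lower bound does concern all procedures simultaneously. A particular one, such
as the $F$-test, may remain valid beyond the threshold.
\end{remark}

\begin{remark}\label{r:smooth}
Finite Fisher information cannot be dispensed with. Suppose that all components
have the same density $f$, with finite fourth moment but infinite Fisher
information, such as the uniform or the exponential density. Then there are
sequences with $nh^\ast\to0$ along which $\sup_\theta\TV(\P_n,\P_n^\circ)\to1$;
see Remark~\ref{r:fisher}. We do not claim that the other conditions defining
$\G(K)$ are necessary.
\end{remark}

The least favorable $\theta$ in Theorem~\ref{t1} depends on $R$. If $\theta$ is
fixed, a smaller $d$ suffices and the omitted signal becomes Gaussian.

\begin{theorem}\label{t2}
Let each component of $\tilde z$ have a density in $\G^+(K)$, and fix $\Sigma$,
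$M$, $\theta$ and the noise distribution.
\begin{enumerate}
\item[(i)] We have $\TV(\P_n,\P_n^N)^2\leq Cn\sum_ka_k^2(h_k+a_k^2)$ for every
$R$, and
$$
\int\TV(\P_n,\P_n^N)^2\,d\nu_d(R)\;\leq\;C\,\frac{np^2}{d^2}.
$$
\item[(ii)] Suppose that $s_0>0$ and that all components have the same third
moment $\kappa\neq0$. Then, for all $R$ in a set of $\nu_d$-measure at least
$1/1152$, both $\TV(\P_n,\P_n^N)$ and $\TV(\P_n,\P_n^\circ)$ are at least
$$
1-\exp\Big(-\frac{\kappa^2s_0^2}{Cs^2}\cdot\frac{np^2}{d^2}\Big).
$$
\end{enumerate}
In particular, if $|\kappa|$ and $s_0/s$ are bounded away from zero, then
$\TV(\P_n,\P_n^N)\to0$ in $\nu_d$-measure if and only if $np^2/d^2\to0$.
\end{theorem}

For example, with Gaussian noise and fixed $p$, normal theory is asymptotically
exact as soon as $d/\sqrt n\to\infty$. The first bound in (i) is close to a
directional Fisher information estimate in \citet[Section~3]{BG18}. The second
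bound is smaller by a factor of order $p/d$ than what averaging the first would
give.

Theorem~\ref{t1}(i) follows from the next inequality, in which the dimensions do
not appear.

\begin{theorem}\label{t3}
Let $\tilde z$ have independent components with densities in $\G(K)$. Let $A$ and
$B$ be matrices with $d$ rows $a_k'$ and $b_k'$, respectively, such that $[A,B]$
has orthonormal columns. If $\tilde z^\ast$ is an independent copy of $\tilde z$,
then
$$
\He^2\Big((A'\tilde z,B'\tilde z),\,(A'\tilde z^\ast,B'\tilde z)\Big)
\;\leq\;180K^3\sum_{k=1}^d\|a_k\|^2\|b_k\|^2.
$$
\end{theorem}

By the Darmois--Skitovich theorem, two linear forms in independent non-Gaussian
variables are independent only if no variable enters both. Theorem~\ref{t3} is a
quantitative converse: uncorrelated forms are nearly independent if their squared
weights have little overlap. Neither form has to be nearly Gaussian.

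\section{Consequences for inference}\label{s:cons}

In this section the component densities belong to $\G(K)$. We first return to the
$F$-test. For a $q\times p$ matrix $L$ of rank $q$, let $\hat F_n(L)$ be the usual
$F$-statistic, in the model with intercept, for testing that $L\beta$ equals its
true value. Let $F_{q,n-p-1}$ be the c.d.f.\ of the central $F$-distribution. The
case $q=1$ is the two-sided $t$-test.

\begin{corollary}\label{c1}
Let the component densities belong to $\G^+(K)$, and let $n>p+1$. There is a Borel
set of matrices $R$, not depending on $\theta$ or the noise and having
$\nu_d$-measure at least $1-(p^2+1)/d$, on which the following holds. The law
$\P_n$ is within total variation distance $C\sqrt{n(p+\log d)/d}$ of a linear
model with coefficients $\alpha$ and $\beta$, Gaussian design, and i.i.d.\ errors
independent of the design. If $e$ has no atoms, which is automatic if $s_0>0$,
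then
$$
\sup_{q,\,L,\,t}\Big|\P\big(\hat F_n(L)\leq t\big)-F_{q,n-p-1}(t)\Big|
\;\leq\;C\sqrt{\frac{n(p+\log d)}{d}}.
$$
\end{corollary}

The total variation bound holds for every $\theta$, so power calculations made in
the correctly specified model carry over as well.

The good set of mixing matrices in \citet{LS19} depends on $M$. Because the
leverages are explicit, one set can serve all subset regressions. This covers a
subset that was chosen, by any method, from an independent training sample.

\begin{corollary}\label{c2}
Suppose that $\Sigma$ has unit diagonal and that the eigenvalues of all its
$p\times p$ principal submatrices are at least $\lambda>0$. For all $R$ in a set
that depends only on $\Sigma$ and has $\nu_d$-measure at least $1-d^{-2}$,
$$
\TV(\P_n,\P_n^\circ)^2\;\leq\;C\,\frac{np\log d}{\lambda d}
$$
holds simultaneously for all $\theta$ and all $\binom dp$ selection matrices $M$.
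\end{corollary}

Linearity of the true model is not essential either.

\begin{corollary}\label{c3}
Let $y=g(\Theta'z,\epsilon)$ for a $d\times m$ matrix $\Theta$ and a measurable
function $g$. Write $\Theta'z=\gamma+\Gamma'x+u$, where $\gamma+\Gamma'x$ is the
best linear predictor of $\Theta'z$ given $x$. Then $\P_n$ is within total
variation distance $\sqrt{180K^3nmh^\ast}$ of the law of a sample from the model
$y=g(\gamma+\Gamma'x+u^\circ,\epsilon)$, in which $u^\circ$ is a copy of $u$ and
$x$, $u^\circ$, $\epsilon$ are independent.
\end{corollary}

Finally, we turn to serial correlation. Suppose that observation $i$ satisfies
\eqref{true} with $\tilde z$ replaced by $\sum_{j\geq1}\psi_{ij}v_j$. Here the
entries of the $d$-vectors $v_1,v_2,\dots$ are independent with densities in
$\G(K)$, and the real weights satisfy $\sum_j\psi_{ij}^2<\infty$. The noise vector
$(\epsilon_1,\dots,\epsilon_n)$ may have any law, provided that it is independent
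of the $v_j$. Define $\alpha$, $\beta$, $a$ and $h_k$ by the formulas of
Section~\ref{s:sub}. Let $\P_n^\circ$ be the law of $(X,Y)$ when the whole error
vector $(e_1,\dots,e_n)$ is replaced by a copy that is independent of $X$.

\begin{corollary}\label{c4}
The bound of Theorem~\ref{t1}(i) holds in this setting, for all weights
$\psi_{ij}$.
\end{corollary}

So if all components are subject to the same linear filter, stationary or not,
the working model behaves like a correct model with strictly exogenous
regressors. Its errors inherit the serial correlation of the omitted variables,
and inference must still allow for that.

\begin{appendix}
\section{Proofs}

We first collect some standard facts. For probability measures $P$ and $Q$ and a
function $g$ that is square integrable under both,
\begin{gather}
1-\exp\big(-n\He^2(P,Q)/2\big)\;\leq\;\TV(P^n,Q^n)\;\leq\;\sqrt n\,\He(P,Q),
\label{h1}\\
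|Pg-Qg|\;\leq\;\He(P,Q)\big(\sqrt{Pg^2}+\sqrt{Qg^2}\big).\label{h2}
\end{gather}
Applying the same Markov kernel to $P$ and $Q$ does not increase $\He$; we refer to
this as data processing. On a Euclidean space,
\begin{equation}\label{h3}
\He^2(P,Q)=\sup\Big\{Q\frac{g}{1+g}-Pg\;:\;g\in\Cb,\ \inf g>-1\Big\}.
\end{equation}
To see this, let $f_P$ and $f_Q$ be densities with respect to $P+Q$. The function
$u\mapsto f_Qu/(1+u)-f_Pu$ is concave on $(-1,\infty)$, vanishes at zero, and has
supremum $(\sqrt{f_Q}-\sqrt{f_P})^2$. Truncate its maximizer $\sqrt{f_Q/f_P}-1$ to
$[-1+1/j,j]$, approximate the result in $L^1(P+Q)$ by functions in $\Cb$ with
values in that interval, and let $j\to\infty$. Formula \eqref{h3} also shows that
$\He$ is jointly lower semicontinuous under weak convergence.

Next, let $h$ be the sum of squares of $r$ coordinates of a uniformly distributed
unit vector in $\R^d$. Then
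\begin{equation}\label{beta}
\E h^j=\prod_{i=0}^{j-1}\frac{r+2i}{d+2i},\qquad
\P\Big(h>8\,\frac{r+2u}{d}\Big)\leq\exp(-2u)\quad(u>0).
\end{equation}
The first formula gives the moments of a beta distribution. The second follows
from it by Markov's inequality with $j=\lceil u\rceil$.

We write $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and
inner product, $\|\cdot\|_2$ for the $L^2$-norm of a random variable, and a dot for
the derivative in $t$. The first lemma turns a bound on the speed of a path into a
bound on the distance between its endpoints.

\begin{lemma}\label{l:path}
Let $W_t=Q(t)'\zeta$ for $0\leq t\leq T$, where $\zeta$ is an integrable random
vector and $Q(t)$ is a continuously differentiable matrix function. Suppose that
$|\E[\dot W_t'\nabla g(W_t)]|\leq v\|g(W_t)\|_2$ for all $t$ and all $g\in\Cb$.
Then $\He(W_0,W_T)\leq vT/2$.
\end{lemma}

\begin{proof}
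By rescaling time we may take $T=1$. For $g$ as in \eqref{h3}, the function
$g_t=g/(1+tg)$ belongs to $\Cb$ and satisfies $\dot g_t=-g_t^2$. Hence
$$
\frac{d}{dt}\E g_t(W_t)\;\leq\;v\|g_t(W_t)\|_2-\|g_t(W_t)\|_2^2\;\leq\;v^2/4.
$$
Integrate over $[0,1]$ and apply \eqref{h3}.
\end{proof}

In the next two lemmas, $\zeta$ is an $N$-vector with independent components whose
densities belong to $\G(K)$. The functions from \eqref{ibp} for the $k$-th
component, evaluated at $\zeta_k$, are denoted by $\rho_k,\chi_k,\eta_k,\tau_k$.
Moreover, $Q$ is an $N\times r$ matrix with orthonormal columns and rows $q_k'$,
and
$$
W=Q'\zeta,\qquad S=\{k:\|q_k\|^2\leq1/2\}.
$$
A function $g\in\Cb$ and its derivatives are evaluated at $W$.

\begin{lemma}\label{l:ibp}
Let $\Gamma$ and $\Gamma_k$ be $r\times r$ matrices, let $U$ be an $N\times r$
matrix, and let $\varphi_k$ be a function of $\zeta_k$ with mean zero and variance
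at most $K$. Then
\begin{align}
|\E\langle\Gamma,\nabla^2g\rangle|&\leq3K\,\|\Gamma\|_F\,\|g\|_2,\label{i1}\\
|\E[\zeta'U\nabla g]|&\leq3K\,\|U\|_F\,\|g\|_2,\label{i2}\\
\Big|\sum_{k\in S}\E[\varphi_k\langle\Gamma_k,\nabla^2g\rangle]\Big|
&\leq8K^{3/2}\Big(\sum_{k\in S}\|\Gamma_k\|_F^2\Big)^{1/2}\|g\|_2.\label{i3}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $\phi_{1k},\dots,\phi_{jk}$ are functions of $\zeta_k$ with mean zero
and variance at most $K$. With sums running over $j$-tuples of distinct indices,
\begin{equation}\label{orth}
\E\Big(\sum c_{k_1\dots k_j}\,\phi_{1k_1}\cdots\phi_{jk_j}\Big)^2
\;\leq\;j!\,K^j\sum c_{k_1\dots k_j}^2.
\end{equation}
Indeed, terms with different index sets are orthogonal, and each index set carries
$j!$ terms, to which we apply the Cauchy--Schwarz inequality.

Set $G(\zeta)=g(Q'\zeta)$. Then $\nabla G=Q\nabla g$ and
$\nabla^2G=Q(\nabla^2g)Q'$. For any $N\times r$ matrix $L$ with $L'Q=I_r$, it
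follows that
\begin{equation}\label{lift}
\nabla g=L'\nabla G,\qquad
\langle\Gamma,\nabla^2g\rangle=\langle L\Gamma L',\nabla^2G\rangle.
\end{equation}
For an $N\times N$ matrix $T$, applying \eqref{ibp} in one coordinate at a time
gives
\begin{equation}\label{D}
\E\langle T,\nabla^2G\rangle=\E[G\,D(T)],\qquad
D(T)=\sum_{l\neq m}T_{lm}\rho_l\rho_m+\sum_lT_{ll}\chi_l.
\end{equation}
By \eqref{orth}, $\|D(T)\|_2\leq(\sqrt2K+\sqrt K)\|T\|_F\leq3K\|T\|_F$. The choices
$L=Q$ and $T=Q\Gamma Q'$ now yield \eqref{i1}. Similarly, with $T=UQ'$,
$$
\E[\zeta'U\nabla g]=\E[\zeta'T\nabla G]
=\E\Big[G\Big(\sum_{k\neq l}T_{kl}\zeta_k\rho_l+\sum_kT_{kk}\eta_k\Big)\Big],
$$
and \eqref{orth} yields \eqref{i2}.

For \eqref{i3}, we choose $L$ so that $\zeta_k$ is not differentiated. For
$k\in S$, let $Q_{(k)}$ be $Q$ with its $k$-th row replaced by zero, and set
$L_k=Q_{(k)}(I_r-q_kq_k')^{-1}$. Then $L_k'Q=I_r$, and
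$L_k'L_k=(I_r-q_kq_k')^{-1}$ has operator norm at most two. So the matrix
$T^k=L_k\Gamma_kL_k'$ satisfies $\|T^k\|_F\leq2\|\Gamma_k\|_F$, and its $k$-th row
and column vanish. By \eqref{lift}, and by \eqref{D} applied conditionally on
$\zeta_k$, the sum in \eqref{i3} equals
$$
\E\Big[G\Big(\sum_{k,l,m\text{ distinct}}T^k_{lm}\,\varphi_k\rho_l\rho_m
+\sum_{k\neq l}T^k_{ll}\,\varphi_k\chi_l\Big)\Big],
$$
where $k$ ranges over $S$. By \eqref{orth}, the factor multiplying $G$ has
$L^2$-norm at most $(\sqrt6K^{3/2}+\sqrt2K)(\sum_k\|T^k\|_F^2)^{1/2}$. Since
$2(\sqrt6+\sqrt2)<8$, this proves \eqref{i3}.
\end{proof}

\begin{lemma}\label{l:speed}
Let $Q=Q(t)$ be continuously differentiable, with orthonormal columns for every
$t$. Then, for every $t$ and every $g\in\Cb$,
$$
|\E[\dot W'\nabla g]|\;\leq\;12K^{3/2}
\Big(\sum_{k=1}^N\|q_k\|^2\|\dot q_k\|^2\Big)^{1/2}\|g\|_2.
$$
\end{lemma}

\begin{proof}
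The matrix $\sum_kq_k\dot q_k'=Q'\dot Q$ is antisymmetric, so its inner product
with $\nabla^2g$ vanishes. Therefore
$$
\E[\dot W'\nabla g]=\sum_{k=1}^N
\E\big[\zeta_k\,\dot q_k'\nabla g-\langle q_k\dot q_k',\nabla^2g\rangle\big].
$$
By the last identity in \eqref{ibp}, the $k$-th term equals
$\E[(\tau_k-1)\langle q_k\dot q_k',\nabla^2g\rangle]$. Thus \eqref{i3} bounds the
sum over $k\in S$ in absolute value by
$8K^{3/2}(\sum_{k\in S}\|q_k\|^2\|\dot q_k\|^2)^{1/2}\|g\|_2$.

Let $U$ be $\dot Q$ with the rows in $S$ replaced by zero. The sum over
$k\notin S$ equals $\E[\zeta'U\nabla g]-\E\langle Q'U,\nabla^2g\rangle$. By
\eqref{i1} and \eqref{i2}, its absolute value is at most $6K\|U\|_F\|g\|_2$. The
definition of $S$ gives $\|U\|_F^2\leq2\sum_{k\notin S}\|q_k\|^2\|\dot q_k\|^2$.
The two bounds combine by the Cauchy--Schwarz inequality, because $64+72<12^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
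Let $I=\{k:\|a_k\|\geq\|b_k\|\}$. For $0\leq t\leq\pi/2$, set
$\tilde z_k(t)=\tilde z_k\cos t+\tilde z_k^\ast\sin t$ and
$$
W_t=\Big(\sum_{k\in I}a_k\tilde z_k+\sum_{k\notin I}a_k\tilde z_k(t),\;\;
\sum_{k\in I}b_k\tilde z_k(t)+\sum_{k\notin I}b_k\tilde z_k\Big).
$$
Then $W_0=(A'\tilde z,B'\tilde z)$. At $t=\pi/2$, the two blocks are built from
disjoint sets of independent variables, so $W_{\pi/2}$ has the law of
$(A'\tilde z^\ast,B'\tilde z)$.

We have $W_t=Q(t)'\zeta$, where $\zeta=(\tilde z,\tilde z^\ast)$ has $2d$
components. Each block of $W_t$ has identity covariance, and the cross-covariance
is $\cos t\sum_ka_kb_k'=0$. So $Q(t)$ has orthonormal columns. The two rows of
$Q(t)$ that belong to $\tilde z_k$ and $\tilde z_k^\ast$ are
\begin{align*}
(a_k',\,b_k'\cos t)\quad&\text{and}\quad(0,\,b_k'\sin t)&&\text{if }k\in I,\\
(a_k'\cos t,\,b_k')\quad&\text{and}\quad(a_k'\sin t,\,0)&&\text{if }k\notin I.
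\end{align*}
Each of the two rows has squared norm at most $2\max(\|a_k\|^2,\|b_k\|^2)$, and the
squared norms of their derivatives add up to $\min(\|a_k\|^2,\|b_k\|^2)$. The sum
in Lemma~\ref{l:speed} is therefore at most $2\sum_k\|a_k\|^2\|b_k\|^2$.
Lemma~\ref{l:path} now gives the claim, with the constant
$(\pi/4)^2\cdot144\cdot2<180$.
\end{proof}

The lower bound in Theorem~\ref{t1} reduces to a statement in two dimensions.

\begin{lemma}\label{l:lower}
Let $\zeta$ be non-Gaussian with mean zero, variance one and finite fourth moment,
and let $K'<\infty$. There is a $c>0$ with the following property. If $\zeta^\ast$
is independent of $\zeta$, with mean zero, variance one and fourth moment at most
$K'$, if $0<h<1$, and if
$$
U=\sqrt{1-h}\,\zeta-\sqrt h\,\zeta^\ast,\qquad
V=\sqrt h\,\zeta+\sqrt{1-h}\,\zeta^\ast,
$$
then the squared Hellinger distance between the law of $(U,V)$ and the product of
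its marginals is at least $c\,h(1-h)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs $(h,\zeta^\ast)$ along which this squared
distance, divided by $h(1-h)$, tends to zero. After passing to a subsequence, $h$
tends to some $h_0\in[0,1]$ and $\zeta^\ast$ converges in distribution.

If $0<h_0<1$, lower semicontinuity shows that the limits of $U$ and $V$ are
independent. The Darmois--Skitovich theorem \citep[Theorem~3.1.1]{KLR73} states
that a variable with non-zero coefficients in two independent linear forms of
independent variables is Gaussian. This contradicts our assumption on $\zeta$.

If $h_0=0$, choose $\phi\in\Cb$ with $\E[\zeta\phi(\zeta)-\phi'(\zeta)]\neq0$. Such
a $\phi$ exists among sines and cosines, for otherwise the characteristic function
of $\zeta$ would solve the Gaussian differential equation. By Taylor's formula,
$\E[\zeta^\ast\phi(U)]=-\sqrt h\,\E\phi'(\sqrt{1-h}\,\zeta)+O(h)$. Hence
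\begin{equation}\label{taylor}
\E[V\phi(U)]=\sqrt h\,\big(\E[\zeta\phi(\zeta)-\phi'(\zeta)]+o(1)\big).
\end{equation}
Under the product law, $V\phi(U)$ has mean zero. Its second moment is at most
$\sup\phi^2$ under both laws. By \eqref{h2}, the Hellinger distance is eventually
at least a positive multiple of $\sqrt h$, again a contradiction.

The case $h_0=1$ reduces to $h_0=0$ on exchanging $U$ and $V$ and replacing
$(h,\zeta^\ast)$ by $(1-h,-\zeta^\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
(i) We may assume that $s_0>0$. Apply Theorem~\ref{t3} with $A=a$. By \eqref{work}
and \eqref{e}, one Markov kernel maps the two laws in that theorem to $\P_1$ and
$\P_1^\circ$, respectively. Data processing and \eqref{h1} give the first
inequality. The second holds because $\|a\|=1$.

(ii) Fix $k$ with $h=h_k\in(0,1)$; if there is no such $k$, the claim is trivial.
With $\delta_k$ denoting the $k$-th standard basis vector, set
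$$
a=(I_d-BB')\delta_k/\sqrt{1-h},\qquad w=BB'\delta_k/\sqrt h.
$$
These are orthogonal unit vectors with $\delta_k=\sqrt{1-h}\,a+\sqrt h\,w$. The
unit vector $\sqrt{1-h}\,w-\sqrt h\,a$ is orthogonal to $\delta_k$. So
$\zeta^\ast=(\sqrt{1-h}\,w-\sqrt h\,a)'\tilde z$ is independent of
$\zeta=\tilde z_k$, has variance one, and has fourth moment at most $K+3$.
Moreover, $(a'\tilde z,w'\tilde z)$ is the pair $(U,V)$ of Lemma~\ref{l:lower}, and
$V$ is a function of $x$.

Take $\theta=s_0\Sigma^{-1/2}Ra$ with $s_0>0$. Then $\beta=0$ and
$e/s_0=U+\epsilon/s_0$, which converges to $U$ as $s_0\to\infty$. Data processing,
lower semicontinuity and Lemma~\ref{l:lower} give
$$
\liminf_{s_0\to\infty}\He^2(\P_1,\P_1^\circ)\;\geq\;c\,h_k(1-h_k).
$$
Now use \eqref{h1}, maximize over $k$, and rename $c/2$ as $c$.

(iii) Under $\nu_d$, the matrix $B$ is uniformly distributed on the $d\times p$
matrices with orthonormal columns, whatever $\Sigma$ and $M$ are. So \eqref{beta}
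applies to each $h_k$ with $r=p$. Taking $u=\log d$, we obtain
\begin{equation}\label{hmax}
\nu_d\big(h^\ast>16(p+\log d)/d\big)\;\leq\;1/d.
\end{equation}
For the lower bound, suppose first that $\log d\leq p\leq d/2$. We have
$\E h_1=p/d$ and $\Var(h_1)\leq2p/d^2$. Hence $|h_1-p/d|\leq p/(4d)$ with
probability at least $1-32/\log d$. On this event,
$$
h_1(1-h_1)\;\geq\;\frac{3p}{4d}\cdot\frac38\;\geq\;\frac{p+\log d}{8d}.
$$
Suppose next that $p<\log d$. The first column of $B$ is distributed as
$\xi/\|\xi\|$ for a standard normal $d$-vector $\xi$, so
$d\max_kB_{k1}^2/\log d\to2$ in probability. Together with \eqref{hmax}, this shows
that $\log d/d\leq h^\ast\leq1/2$ with probability tending to one. In that case
$h^\ast(1-h^\ast)\geq(p+\log d)/(4d)$.

The final assertion follows from (i), (ii) and the definition of ${\mathbb U}$.
\end{proof}

\begin{remark}\label{r:fisher}
The construction in the proof of (ii) and the expansion \eqref{taylor} use only the
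fourth moment of $f$. Suppose that
$\sup_\theta\He^2(\P_1,\P_1^\circ)\leq c_1^2h^\ast$ along some sequence with
$h^\ast\to0$, and choose $k$ with $h_k=h^\ast$. For $\phi\in\Cb$, the second moment
of $V\phi(U)$ tends to $\E\phi(\zeta)^2$ under both laws. So \eqref{h2} and
\eqref{taylor} give $|\E[\zeta\phi(\zeta)-\phi'(\zeta)]|\leq2c_1\|\phi(\zeta)\|_2$.
By the Riesz representation theorem, there is a square integrable $\rho$ as in
\eqref{ibp}, which means that $f$ has finite Fisher information. For any other $f$,
we thus have $\sup_\theta\He^2(\P_1,\P_1^\circ)/h^\ast\to\infty$ as $h^\ast\to0$. We
can then choose $n$ with $nh^\ast\to0$ and
$n\sup_\theta\He^2(\P_1,\P_1^\circ)\to\infty$, and \eqref{h1} gives the claim of
Remark~\ref{r:smooth}.
\end{remark}

We now turn to Gaussian approximation.

\begin{lemma}\label{l:gauss}
In the setting of Lemma~\ref{l:ibp}, let $N=d$ and let the densities belong to
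$\G^+(K)$. Let $W^\ast$ be obtained from $W$ by replacing its first $m$ coordinates
with independent standard normal variables $\xi_1,\dots,\xi_m$ that are independent
of $\zeta$. Then
$$
\He^2(W,W^\ast)\;\leq\;C\sum_{j\leq m}\sum_kq_{kj}^2\|q_k\|^2.
$$
The average of $\He^2(W,W^\ast)$ over a uniformly distributed $Q$ is at most
$Cmr^2/d^2$.
\end{lemma}

\begin{proof}
Let $\omega_k$ be the function from \eqref{ibp2}, evaluated at $\zeta_k$, and set
$$
\Lambda_j^2=\Big\|\sum_{k\in S}(\E\omega_k)\,q_{kj}\,q_kq_k'\Big\|_F^2
+\sum_kq_{kj}^2\|q_k\|^4.
$$
We first show that, for all $F\in\Cb$,
\begin{equation}\label{stein}
|\E[W_jF(W)-\partial_jF(W)]|\;\leq\;C\Lambda_j\|F(W)\|_2.
\end{equation}
Since $\sum_kq_{kj}q_k$ is the $j$-th standard basis vector of $\R^r$, the
expectation equals $\sum_kq_{kj}\E[\zeta_kF-q_k'\nabla F]$. By \eqref{ibp} and
\eqref{ibp2},
$$
\E[\zeta_kF-q_k'\nabla F]=\E[(\tau_k-1)q_k'\nabla F]
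=\E[\omega_k\langle q_kq_k',\nabla^2F\rangle].
$$
For $k\in S$, split $\omega_k$ into its mean and a centered part, and apply
\eqref{i1} and \eqref{i3} to the two resulting sums. The sum over $k\notin S$ equals
$\E[F\sum_{k\notin S}q_{kj}(\zeta_k-\rho_k)]$. It is at most
$2\sqrt K(\sum_{k\notin S}q_{kj}^2)^{1/2}\|F\|_2\leq4\sqrt K\Lambda_j\|F\|_2$ in
absolute value. This proves \eqref{stein}.

For $w\in\R^r$ and $0\leq t\leq\pi/2$, let $w_t$ have coordinates
$w_j\cos t+\xi_j\sin t$ for $j\leq m$ and $w_j$ for $j>m$. Define $W_t$ from $W$ in
the same way, so that the path leads from $W$ to $W^\ast$. For $g\in\Cb$, set
$F_j(w)=\E[\partial_jg(w_t)]$. Gaussian integration by parts gives
$$
\E[\dot W_t'\nabla g(W_t)]=-\sin t\sum_{j\leq m}\E[W_jF_j(W)-\partial_jF_j(W)]
$$
and $F_j(w)\sin t=\E[\xi_jg(w_t)]$. By Bessel's inequality,
$\sin^2t\sum_j\|F_j(W)\|_2^2\leq\|g(W_t)\|_2^2$. So \eqref{stein} and
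Lemma~\ref{l:path} yield $\He^2(W,W^\ast)\leq C\sum_{j\leq m}\Lambda_j^2$.

For real numbers $c_k$, we have
$$
\Big\|\sum_kc_kq_kq_k'\Big\|_F^2=\sum_{k,l}c_kc_l(q_k'q_l)^2
\leq\sum_kc_k^2\sum_l(q_k'q_l)^2=\sum_kc_k^2\|q_k\|^2.
$$
As $(\E\omega_k)^2\leq K$ and $\|q_k\|\leq1$, the first claim follows.

Now let $Q$ be uniformly distributed. Changing the sign of the $k$-th row preserves
the law of $Q$ and the set $S$, and it changes the sign of $q_{kj}q_kq_k'$. Hence
the cross terms in the first part of $\Lambda_j^2$ average to zero, and
$\E\Lambda_j^2\leq(K+1)\E\sum_kq_{kj}^2\|q_k\|^4$. The columns of $Q$ are
exchangeable, so \eqref{beta} gives
\begin{equation}\label{sixth}
\E\sum_kq_{kj}^2\|q_k\|^4=\frac dr\,\E\|q_1\|^6=\frac{(r+2)(r+4)}{(d+2)(d+4)}.
\end{equation}
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume that $s_0>0$. Under $\nu_d$, the matrix $Q=[a,B]$ is uniformly
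distributed on the $d\times(p+1)$ matrices with orthonormal columns, and
$\|q_k\|^2=a_k^2+h_k$. Part (i) thus follows from Lemma~\ref{l:gauss} with $m=1$,
data processing and \eqref{h1}.

For (ii), fix $R$ for the moment, and set
$$
T=\sum_ka_kb_kb_k',\qquad U=\tilde z'BTB'\tilde z-\trace T.
$$
Then $U$ is a function of $x$. The mean of $eU$ is zero under $\P_1^N$ and
$\P_1^\circ$, and under $\P_1$ it equals
$s_0\kappa\sum_ka_kb_k'Tb_k=s_0\kappa\|T\|_F^2$. The inequalities of \citet{W60} for
linear and quadratic forms in independent variables with bounded sixth moments give
$\E(a'\tilde z)^6\leq C$ and $\E|U|^3\leq C\|T\|_F^3$. By H\"older's inequality, the
second moment of $eU$ is at most $Cs^2\|T\|_F^2$ under each of the three laws. So
\eqref{h2} shows that both $\He^2(\P_1,\P_1^N)$ and $\He^2(\P_1,\P_1^\circ)$ are at
least $\kappa^2s_0^2\|T\|_F^2/(Cs^2)$.

It remains to bound $\|T\|_F$ from below for random $R$. We use the Paley--Zygmund
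inequality, which states that $\P(Z\geq\E Z/2)\geq(\E Z)^2/(4\E Z^2)$ for $Z\geq0$.
Set $Z_1=\sum_ka_k^2h_k$ and $Z_2=\sum_ka_k^2h_k^2$. Then $Z_1^2\leq Z_2$ by
Jensen's inequality. Two distinct coordinates of a uniform unit vector have a
product with second moment $1/(d(d+2))$, so $\E Z_1=p/(d+2)$. By \eqref{sixth},
$\E Z_1^2\leq\E Z_2\leq24p^2/(d+2)^2$. Therefore $Z_2\geq p^2/(4(d+2)^2)$ with
probability at least $1/96$.

Multiplying the rows of $Q$ by independent random signs changes neither the law of
$Q$ nor the value of $Z_2$. Given $Q$, this turns $T$ into a Rademacher sum, for
which $\|T\|_F^2$ has mean $Z_2$ and second moment at most $3Z_2^2$. So
$\|T\|_F^2\geq Z_2/2$ with conditional probability at least $1/12$. Altogether,
$\|T\|_F^2\geq p^2/(32d^2)$ on a set of measure at least $1/1152$. Now apply
\eqref{h1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Apply Lemma~\ref{l:gauss} with $Q=B$ and $m=r=p$. By Markov's inequality, the
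squared Hellinger distance between $B'\tilde z$ and a standard normal vector is at
most $Cp/d$ outside a set of measure $p^2/d$. Remove also the set in \eqref{hmax}.
For the remaining $R$, we first pass from $\P_n$ to $\P_n^\circ$ by
Theorem~\ref{t1}(i), and then replace the design by a Gaussian one by \eqref{h1}.
This gives the total variation bound.

With Gaussian design and independent errors, $\hat F_n(L)$ is exactly
$F$-distributed. This is well known \citep[cf.][Proposition~1]{X26}, and we recall
the argument. Reparametrize so that the hypothesis concerns the last $q$ regressors.
Replacing these by their standardized population residuals, given the intercept and
the other regressors, does not change the statistic. They then form a standard
normal $n\times q$ matrix that is independent of the other regressors and of the
errors. Condition on the latter two, and project onto the orthogonal complement of
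the intercept and the other regressors, which has dimension $n-p-1+q$. The projected
error vector is non-zero almost surely, since $e$ has no atoms. The tested
regressors span a uniformly distributed $q$-dimensional subspace. The squared cosine
of the angle between this vector and this subspace is
$\mathrm{Beta}(q/2,(n-p-1)/2)$-distributed, which is the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
For a selection matrix $M$, we have
$$
h_k\;\leq\;\lambda^{-1}\|M'\Sigma^{1/2}R\delta_k\|^2
\;\leq\;p\lambda^{-1}\max_{j,l}(\Sigma^{1/2}R)_{jl}^2.
$$
Under $\nu_d$, each row of $\Sigma^{1/2}R$ is a uniform unit vector. By \eqref{beta}
with $r=1$ and $u=2\log d$, the maximum is at most $8(1+4\log d)/d$ outside a set of
measure $d^{-2}$. Now apply Theorem~\ref{t1}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
We have $u=\Theta'\Sigma^{1/2}R(I_d-BB')\tilde z$. So $u$ is a function of
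$A'\tilde z$, where $A$ has at most $m$ orthonormal columns, all orthogonal to those
of $B$. Since $\sum_k\|a_k\|^2h_k\leq mh^\ast$, the claim follows from
Theorem~\ref{t3}, data processing and \eqref{h1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c4}]
Assume that $s_0>0$ and, for now, that $\psi_{ij}=0$ for $j>J$. Let $V$ be the
$J\times d$ matrix with rows $v_j'$. Let $O$ be a matrix with $J$ rows and at most
$n$ orthonormal columns whose span contains the rows of $(\psi_{ij})$. Then the
error vector is a function of $O'Va$ and the noise, and $X$ is a function of $O'VB$.
These are linear forms in the $Jd$ entries of $V$, with coefficient matrices
$O\otimes a$ and $O\otimes B$, which together have orthonormal columns. Their rows
with index $(j,k)$ have squared norms $\ell_ja_k^2$ and $\ell_jh_k$, where $\ell_j$
is the squared norm of the $j$-th row of $O$. We have $\ell_j\leq1$ and
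$\sum_j\ell_j\leq n$. Theorem~\ref{t3} and data processing give
$$
\TV(\P_n,\P_n^\circ)^2\leq\He^2(\P_n,\P_n^\circ)
\leq180K^3\sum_j\ell_j^2\sum_ka_k^2h_k\leq180K^3\,n\sum_ka_k^2h_k.
$$
The bound does not depend on $J$. The general case follows on letting $J\to\infty$,
by lower semicontinuity of $\He$.
\end{proof}
\end{appendix}

\end{document}
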